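\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\B}{\mathcal B}
\newcommand{\Res}{\mathcal R}
\newcommand{\bm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{Resonance and the Weyl character formula for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

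\begin{document}

\begin{abstract}
Leslie expressed the product of an irreducible character of $G_2$ and a deformed Weyl denominator as a sum over the crystal $\B(\lam+\rho)$, corrected by terms attached to resonant Mirkovi\'c--Vilonen polytopes. His proof evaluates a $p$-adic Whittaker function cell by cell. We derive the formula from the Weyl character formula and geometric series.

The sum over Lusztig data collapses to four $3\times3$ determinants, one for each triangle in a triangulation of the hexagon of short roots, and these add up to the Weyl numerator. The argument also gives an explicit version of the formula with no error term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\chi_\lam$ be the irreducible character of highest weight $\lam$ of a complex reductive group with positive roots $\Phi^+$ and Weyl vector $\rho$. A Tokuyama-type formula expands
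\begin{equation}\label{eqn: product}
\prod_{\al\in\Phi^+}(1-q^{-1}\tau^\al)\,\chi_\lam(\tau)
\end{equation}
as a weighted sum over the crystal $\B(\lam+\rho)$. The main theorem of Leslie's paper \cite{Les} is such a formula for $G_2$. It is written in terms of Lusztig data, or equivalently Mirkovi\'c--Vilonen (MV) polytopes, and it contains an error term supported on certain \emph{resonant} data outside the crystal.

Although it was found by $p$-adic integration, the formula is an identity between explicit polynomials. The purpose of this paper is to give a short direct proof of that identity, which can be checked by hand.

\subsection{Tokuyama-type formulas and their proofs}
The first formula of this kind is Tokuyama's, in type $A$ \cite{Tok}. By the Casselman--Shalika formula \cite{CS}, the product \eqref{eqn: product} is a normalized value of a spherical Whittaker function. McNamara \cite{McN} cut the defining integral into pieces indexed by Lusztig data, and so recovered Tokuyama's formula.

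Leslie carried out this program for $G_2$. He expresses the integrands through generalized minors, extends these expressions to data with vanishing entries, and evaluates the integrals case by case. Infinitely many are non-zero. He then cancels all but finitely many by means of a crystal structure of type $A_1\times A_1$ on the resonant data. We know of no other proof of his formula.

The closest work in method is that of DeFranco \cite{DeF}. He proved a different formula for $G_2$, conjectured by Friedlander, Gaudet and Gunnells \cite{FGG} in terms of Littelmann patterns, by summing nested geometric series and comparing with the Weyl character formula. We follow that general plan, and the elementary sum \eqref{eqn: geometric} below is also his starting point. His expansion has $544+106$ terms, which are collected separately for the four parity classes of the highest weight. In our setting two symmetries leave three determinants to keep track of, and no parity cases arise.

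\subsection{Main results}
The statement below uses Leslie's contribution functions $G_1$, $G_{res}$, $\tilde G$ and his resonance families $RF$. All are defined in Section \ref{Section: data}. We write $k(\bm)$ for the weight of a Lusztig datum $\bm$, and $RF^\circ=RF\setminus\B(\lam+\rho)$.

\begin{Thm}[{\cite[Theorems 1.8 and 7.7]{Les}}]\label{Thm: main}
For every dominant weight $\lam$ of $G_2$, the following identity holds between polynomials in $q^{-1}$ whose coefficients are functions of $\tau$ in the maximal torus:
\[
\prod_{\al\in\Phi^+}(1-q^{-1}\tau^\al)\,\tau^\lam\chi_\lam(\tau)
=\sum_{\bm\in\B(\lam+\rho)}\tilde G(\bm)\tau^{k(\bm)}
+\sum_{\substack{RF\ \lam\text{-relevant},\\ \text{totally resonant}}}\ \sum_{\bm\in RF^\circ}G_{res}(\bm)\tau^{k(\bm)}.
\]
\end{Thm}

\begin{Rem}
In \cite{Les} the exponent $k(\bm)$ is written $\mu(\bm)-w_0(\lam+\rho)$, and the normalizing monomial $\tau^\lam$ is omitted from the display. It is needed, since the lowest weight of $\chi_\lam$ is $-\lam$ while $k(\bm)$ is a sum of positive roots.
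\end{Rem}

The proof has two independent steps. Section \ref{Section: sum} shows that the sum of $G_1$ over the crystal, together with the sum of $G_{res}$ over \emph{all} the external resonant data, equals the left side. Section \ref{Section: families} evaluates the sum of $G_{res}$ over each resonance family by telescoping. We combine the two in Section \ref{Section: formulas}.

Leslie notes that the error term can be moved into the crystal, though apparently not canonically. The second step gives one explicit way to do so, through the function $C$ of Definition \ref{Def: C}.

\begin{Thm}\label{Thm: no error}
For every dominant weight $\lam$ of $G_2$,
\[
\prod_{\al\in\Phi^+}(1-q^{-1}\tau^\al)\,\tau^\lam\chi_\lam(\tau)
=\sum_{\bm\in\B(\lam+\rho)}\bigl(G_1(\bm)+C(\bm)\bigr)\tau^{k(\bm)}.
\]
\end{Thm}

We take only definitions from \cite{Les}. In particular, we neither use nor reprove the interpretation of the individual terms as $p$-adic integrals. Once $\B(\lam+\rho)$ is described by its inequalities, the only outside input is the Weyl character formula. For completeness, Appendix \ref{App: crystal} reads off those inequalities from \cite{BZ}.

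\section{Lusztig data and their contributions}\label{Section: data}

Throughout, $t=q^{-1}$ is an indeterminate, and $\one(P)$ is $1$ or $0$ according as $P$ is true or false.

\subsection{The crystal}
Let $\al_1$ be the short simple root and $\al_2$ the long simple root of the complex group $G_2$. (These are the simple coroots of the $p$-adic group in \cite{Les}.) The long word $(2,1,2,1,2,1)$ orders the positive roots as
\[
(\ga_1,\dots,\ga_6)=(\al_2,\ \al_1+\al_2,\ 3\al_1+2\al_2,\ 2\al_1+\al_2,\ 3\al_1+\al_2,\ \al_1).
\]
The fundamental weights are $\Lam_1=\ga_4$ and $\Lam_2=\ga_3=\ga_4+\ga_2$. Fix a dominant weight $\lam=\lam_1\Lam_1+\lam_2\Lam_2$.

A \emph{Lusztig datum} is a tuple $\bm\in\zz_{\geq0}^6$. Its weight is $k(\bm)=\sum_pm_p\ga_p$, and its bounding data are
\begin{align*}
s_1&=\lam_2+m_5+m_6-m_1-m_2-m_3,& s_2&=\lam_2+m_5+m_6-m_2-2m_3,\\
s_3&=\lam_2+m_6-m_3-m_4,& s_4&=\lam_2+m_6-m_4-m_5,\\
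s_5&=\lam_2-m_5,& s_6&=\lam_1-m_6.
\end{align*}
In these coordinates (see Appendix \ref{App: crystal}),
\begin{equation}\label{eqn: crystal}
\B(\lam+\rho)=\{\bm:\ s_1,\dots,s_6\geq-1\text{ and }2s_3-s_4\geq-1\}.
\end{equation}

\subsection{Resonant data}
Let $\Res$ be the set of Lusztig data with
\[
m_3=m_5,\qquad s_1,s_2,s_5,s_6\geq-1,\qquad s_3=s_4=-2\kappa\quad\text{for some }\kappa\in\zz_{\geq0}.
\]
This set is denoted $\B(\lam+\rho)_{res}$ in \cite[Section 6]{Les}, and $\kappa$ is called the \emph{decoration}. Each value of $\kappa$ occurs finitely often. An element of $\Res$ lies in $\B(\lam+\rho)$ exactly when $\kappa=0$. Let $\Res^\circ$ be the subset where $\kappa>0$.

The raising operators
\[
e_1\bm=\bm+(0,-1,0,1,0,-1),\qquad e_2\bm=\bm+(0,0,-1,3,-1,0)
\]
are defined whenever the result has non-negative entries. They preserve $\Res$ and the weight, and each increases $\kappa$ by one. Applying them for as long as possible produces the \emph{head} of $\bm$. A \emph{resonance family} $RF$ consists of all elements of $\Res$ with a given head. A head has $m_3=m_5=\min\{m_2,m_6\}=0$, so the families are the non-empty level sets of the three quantities
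\begin{equation}\label{eqn: invariants}
m_1,\qquad \de=m_2-m_6,\qquad h=\kappa+m_5+\min\{m_2,m_6\}.
\end{equation}
A family is \emph{totally resonant} if $\de=0$, and \emph{$\lam$-relevant} if it meets $\B(\lam+\rho)$.

\subsection{Contribution functions}
For integers $s$ and $m\geq0$, put
\[
G(s,m)=\begin{cases}
1& s\geq0,\ m=0,\\
1-t& s\geq0,\ m>0,\\
-t& s=-1,\ m>0,\\
0&\text{otherwise},
\end{cases}
\]
and abbreviate $g_p=G(s_p,m_p)$. Note that
\begin{equation}\label{eqn: jump}
G(-1,m)=G(0,m)-1\qquad\text{for all }m\geq0.
\end{equation}
The two basic contributions are
\begin{align*}
G_1(\bm)&=g_1g_2g_5g_6\cdot g_3\,G(\min\{s_4,2s_3-s_4\},m_4),\\
G_{res}(\bm)&=g_1g_2g_5g_6\cdot(1-t)t^\kappa\qquad(\bm\in\Res^\circ).
\end{align*}
By \eqref{eqn: crystal}, $G_1$ vanishes outside $\B(\lam+\rho)$.

The augmented contribution $\tilde G$ of \cite[Section 7]{Les} modifies $G_1$ at two kinds of elements $\bm\in\Res\cap\B(\lam+\rho)$:
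\begin{equation}\label{eqn: augmented}
\tilde G(\bm)=\begin{cases}
g_1g_2g_3g_6\,(g_4g_5+t)&\text{if }m_2<m_6\text{ and }m_5>0,\\
g_1g_2g_5\,\bigl(g_3g_4g_6+t(1-t)\bigr)&\text{if }m_2>m_6>0.
\end{cases}
\end{equation}
These are Leslie's left-hand and right-hand rules. On the rest of $\B(\lam+\rho)$ one has $\tilde G=G_1$.

\subsection{Two sums in one variable}
Set
\[
c(x)=\frac{1-tx}{1-x}.
\]

\begin{Lem}
For integers $L\geq0$ and $h$,
\begin{align}
\sum_{m\geq0}G(L-1-m,m)\,x^m&=c(x)(1-x^L),\label{eqn: geometric}\\
\sum_{0\leq m<h}G(L-1-m,m)\,t^{h-m}&=t\cdot\one(1\leq h\leq L).\label{eqn: telescope}
\end{align}
\end{Lem}

\begin{proof}
Both sides of \eqref{eqn: geometric} equal $(1-tx)\sum_{0\leq m<L}x^m$. The sum in \eqref{eqn: telescope} is empty if $h\leq0$. If $1\leq h\leq L$, it is $t^h+(1-t)(t^{h-1}+\dots+t)=t$. If $h>L$, it is $t^h$ times the value of \eqref{eqn: geometric} at $x=t^{-1}$, which is zero.
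\end{proof}

\section{The sum over all Lusztig data}\label{Section: sum}

\subsection{Preliminaries}
Put $u=\tau^{\al_1}$ and $v=\tau^{\al_1+\al_2}$, and let $z=uv$, $a=u^2v$, $b=uv^2$. Then
\[
(\tau^{\ga_1},\dots,\tau^{\ga_6})=(v/u,\ v,\ b,\ z,\ a,\ u).
\]
We work in $\qq(u,v)[[t]]$. Let $\sigma$ be the automorphism exchanging $u$ and $v$. It fixes $z$ and exchanges $a$ and $b$. Since $t^\kappa$ divides $G_{res}$, the series
\[
Z=\sum_{\bm\in\B(\lam+\rho)}G_1(\bm)\tau^{k(\bm)}+\sum_{\bm\in\Res^\circ}G_{res}(\bm)\tau^{k(\bm)}
\]
converges $t$-adically. This section proves the following.

\begin{Prop}\label{Prop: total}
We have $Z=\prod_{\al\in\Phi^+}(1-t\tau^\al)\,\tau^\lam\chi_\lam(\tau)$.
\end{Prop}

Let $r=\lam_2+1$ and $R=\lam_1+\lam_2+2$, so that $\lam+\rho=R\ga_4+r\ga_2$. We use the variables
\[
i=m_3,\qquad j=m_5,\qquad n=r+m_6,\qquad N=n+j-2i,\qquad M=\min\{n-j,N\}.
\]
In these terms,
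\begin{align*}
s_1&=N+i-m_2-1-m_1,& s_2&=N-1-m_2,\\
s_3&=M-1-m_4+|i-j|,& \min\{s_4,2s_3-s_4\}&=M-1-m_4.
\end{align*}
The inequalities \eqref{eqn: crystal} in the first sum of $Z$, and the inequalities $s_1,s_2,s_5,s_6\geq-1$ in the second, may be dropped, because the summands vanish when they fail. The common factor $g_1g_2g_5g_6$ is zero unless $j\leq r\leq n$ and $N\geq1$. We assume these conditions from now on, so that $M\geq0$.

For fixed $i,j,n$, the factor $g_1g_2$ depends only on $m_1,m_2$, and the remaining factors depend only on $m_4$. We may therefore sum over these variables separately.

\subsection{The sums over $m_1$, $m_2$ and $m_4$}
Write
\[
\tau^{k(\bm)}=u^{-r}X\,(v/u)^{m_1}v^{m_2}z^{m_4},\qquad X=u^na^jb^i,
\]
and observe that $\sigma X=(v/u)^{N+i}X$. Only $m_2\leq N$ contributes, so two applications of \eqref{eqn: geometric} give
\begin{equation}\label{eqn: m1m2}
\begin{aligned}
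X\sum_{m_1,m_2}g_1g_2\,(v/u)^{m_1}v^{m_2}
&=c(v/u)\sum_{m_2}g_2\,\bigl(Xv^{m_2}-(\sigma X)u^{m_2}\bigr)\\
&=c(v/u)\,(1-\sigma)\bigl(c(v)X(1-v^N)\bigr).
\end{aligned}
\end{equation}

Now consider $m_4$. In $G_1$ only $m_4\leq M$ contributes, and there $g_3=G(0,i)$ unless $i=j$ and $m_4=M$. If $i\neq j$, the sum over $m_4$ is thus $G(0,i)c(z)(1-z^M)$ by \eqref{eqn: geometric}.

If $i=j$, then $M=N\geq1$, and by \eqref{eqn: jump} the term $m_4=M$ contributes an additional $tz^M$. In this case $G_{res}$ also contributes, at $m_4=M-1+2\kappa$. These extra terms total
\[
tz^M+(1-t)\sum_{\kappa\geq1}t^\kappa z^{M-1+2\kappa}
=tz^M\,\frac{(1+z)(1-tz)}{1-tz^2}=c(z)\,\ep z^M,\qquad\text{where }\ep=\frac{t}{c(z^2)}.
\]

In both cases the sum over $m_4$ is fixed by $\sigma$. Multiplying it by \eqref{eqn: m1m2}, we obtain
\begin{equation}\label{eqn: reduced}
Z=u^{-r}c(v/u)\,c(z)\,(1-\sigma)\Bigl(c(v)\sum_{m_5,m_6}g_5g_6\,u^na^j\,T(n,j)\Bigr),
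\end{equation}
where
\[
T(n,j)=\sum_{0\leq i<(n+j)/2}b^i(1-v^N)\Bigl(G(0,i)(1-z^M)+\one(i=j)\,\ep z^M\Bigr).
\]

\subsection{The sum over $m_3$}
Write $[x,y]=x^ny^j-y^nx^j$.

\begin{Lem}\label{Lem: three}
For $0\leq j\leq n$,
\[
u^na^j\,T(n,j)=c(b)\,[u,a]-c(u)\,[z,z^2]+\frac{c(u)c(b)}{c(z^2)}\,[a,z^2].
\]
\end{Lem}

\begin{proof}
If $n=j$, every term of $T$ has $i<j$ and $M=0$, and both sides vanish. Assume $d=n-j>0$. For any integer $i$, put
\[
f(i)=b^i(1-v^{n+j-2i})=b^i-v^{n+j}u^i.
\]
Since $b=vz$, this function has the reflection property
\begin{equation}\label{eqn: reflection}
f(n+j-i)=-z^{n+j-2i}f(i).
\end{equation}

For $i>j$ we have $M=N$, so the $i$-th term of $T$ is $(1-t)\bigl(f(i)+f(n+j-i)\bigr)$. As $i$ runs over $j<i<(n+j)/2$, the two arguments cover each integer strictly between $j$ and $n$ once, apart from a possible midpoint, where $f$ vanishes. For $i\leq j$ we have $M=d$. Also $z^df(j)=-f(n)$ by \eqref{eqn: reflection}. Hence
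\[
T=\sum_{0\leq i<n}G(0,i)f(i)-z^d\sum_{0\leq i\leq j}G(0,i)f(i)-\ep f(n).
\]
By \eqref{eqn: geometric},
\[
F(L):=\sum_{i\geq0}G(L-1-i,i)f(i)=c(b)(1-b^L)-c(u)v^{n+j}(1-u^L).
\]
The first sum in $T$ is $F(n)+tf(n)$, and by \eqref{eqn: jump} the second is $F(j)+f(j)$. Using $z^db^j=v^{n+j}u^n$ and $z^dv^{n+j}u^j=b^n$, we find
\begin{equation}\label{eqn: T}
\begin{aligned}
T&=F(n)-z^dF(j)+(1+t-\ep)f(n)\\
&=(1-z^d)\bigl(c(b)-c(u)v^{n+j}\bigr)-Kf(n),
\end{aligned}
\end{equation}
where $K=c(u)+c(b)-1-t+\ep$. Because $z^2=ub$, this constant factors:
\begin{equation}\label{eqn: K}
K=(1-ub)\left(\frac{1-t}{(1-u)(1-b)}+\frac{t}{1-tub}\right)
=\frac{(1-ub)(1-tu)(1-tb)}{(1-u)(1-b)(1-tub)}=\frac{c(u)c(b)}{c(z^2)}.
\end{equation}
To finish, multiply \eqref{eqn: T} by $u^na^j$ and use
\[
u^na^j(1-z^d)=[u,a],\qquad v^{n+j}[u,a]=[z,z^2],\qquad -u^na^jf(n)=[a,z^2].\qedhere
\]
\end{proof}

\subsection{Assembling the hexagon}
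Attach to a directed edge $(x,y)$ the binomial $E(x,y)=x^Ry^r-x^ry^R$. Attach to the triangle $(1,x,y)$ the sum over its boundary,
\[
\Delta(x,y)=E(1,x)+E(x,y)+E(y,1)=\det\begin{pmatrix}1&x^R&y^R\\1&x^r&y^r\\1&1&1\end{pmatrix}.
\]
Both $E$ and $\Delta$ are antisymmetric in $x$ and $y$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\draw[thick] (270:1)--(330:1)--(30:1)--(90:1)--(150:1)--(210:1)--cycle;
\draw[dashed] (270:1)--(30:1);
\draw[dashed] (270:1)--(90:1);
\draw[dashed] (270:1)--(150:1);
\foreach \x in {30,90,150,210,270,330} \fill (\x:1) circle (1.2pt);
\fill (0,0) circle (1.2pt);
\node[right] at (0,0) {$z$};
\node[below] at (270:1) {$1$};
\node[right] at (330:1) {$u$};
\node[right] at (30:1) {$a$};
\node[above] at (90:1) {$z^2$};
\node[left] at (150:1) {$b$};
\node[left] at (210:1) {$v$};
\end{tikzpicture}
\caption{The short roots, translated by $\ga_4$. The involution $\sigma$ is the reflection in the vertical diagonal.}
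\label{fig: hexagon}
\end{figure}

\begin{proof}[Proof of Proposition \ref{Prop: total}]
By \eqref{eqn: geometric}, $\sum_{m_5,m_6}g_5g_6\,x^ny^j=c(x)c(y)(x^r-x^R)(1-y^r)$. Antisymmetrizing gives
\[
\sum_{m_5,m_6}g_5g_6\,[x,y]=c(x)c(y)\Delta(x,y),
\]
which is the step from $\mathrm{GL}_2$ to $\mathrm{GL}_3$ in Tokuyama's formula. By Lemma \ref{Lem: three}, the expression to which $1-\sigma$ is applied in \eqref{eqn: reduced} is therefore
\[
c(u)c(v)c(a)c(b)\bigl(\Delta(u,a)+\Delta(a,z^2)\bigr)-c(u)c(v)c(z)c(z^2)\Delta(z,z^2).
\]
The last term is fixed by $\sigma$ and drops out. The product $c(u)c(v)c(a)c(b)$ is also fixed by $\sigma$, so
\[
Z=u^{-r}\prod_{\al\in\Phi^+}c(\tau^\al)\cdot H,\qquad H=\Delta(u,a)+\Delta(a,z^2)+\Delta(z^2,b)+\Delta(b,v).
\]
These are the four triangles of Figure \ref{fig: hexagon}. Their interior edges cancel, leaving
\[
H=E(1,u)+E(u,a)+E(a,z^2)+E(z^2,b)+E(b,v)+E(v,1).
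\]

The vertices $1,u,a,z^2,b,v$ are the monomials $z\tau^\eta$, where $\eta$ runs in cyclic order through the short roots $-\ga_4,-\ga_2,\ga_6,\ga_4,\ga_2,-\ga_6$. The Weyl group $W$ is the symmetry group of this hexagon. It permutes the twelve directed edges simply transitively, and $\sgn(w)=1$ exactly when $w$ preserves orientation. The edge $(z^2,b)$ corresponds to $(\ga_4,\ga_2)$, and $R\ga_4+r\ga_2=\lam+\rho$. Hence
\[
H=z^{R+r}\sum_{w\in W}\sgn(w)\tau^{w(\lam+\rho)}.
\]
As $|\Phi^+|$ is even, the Weyl character formula reads
\[
\tau^\rho\sum_{w\in W}\sgn(w)\tau^{w(\lam+\rho)}=\prod_{\al\in\Phi^+}(1-\tau^\al)\,\chi_\lam(\tau).
\]
Since $u^{-r}z^{R+r}=z^Rv^r=\tau^{\lam+\rho}$, the proposition follows.
\end{proof}

\begin{Rem}
The computation shows what resonance accomplishes. The segments of Figure \ref{fig: hexagon} issuing from $1$ are all roots, except the vertical diagonal, which is $2\ga_4$. The triangles along it acquire an unwanted factor $c(z^2)$. The resonant corrections enter only through $\ep$, and by \eqref{eqn: K} this is the value that cancels that factor.
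\end{Rem}

\section{Sums over resonance families}\label{Section: families}

We now move the contribution of $RF^\circ$ to the elements of $RF$ that lie in the crystal.

\begin{Def}\label{Def: C}
For $\bm\in\Res\cap\B(\lam+\rho)$, set
\[
C(\bm)=t(1-t)g_1\cdot\begin{cases}
g_2g_6&\text{if }m_2<m_6\text{ and }m_5>0,\\
g_2g_5+t\cdot\one(m_2=m_6=1,\ s_5\geq0)&\text{if }m_2\geq m_6>0,\\
0&\text{otherwise}.
\end{cases}
\]
Set $C=0$ on the rest of $\B(\lam+\rho)$.
\end{Def}

On $\Res\cap\B(\lam+\rho)$ we have $s_3=s_4=0$. So $G_1=g_1\cdots g_6$ there, and $g_3=1-t$ if $m_5>0$. Comparison with \eqref{eqn: augmented} gives
\begin{equation}\label{eqn: compare}
\tilde G(\bm)=G_1(\bm)+\one(m_2\neq m_6)\,C(\bm)\qquad\text{for all }\bm\in\B(\lam+\rho).
\end{equation}

\begin{Prop}\label{Prop: family}
For every resonance family $RF$,
\[
\sum_{\bm\in RF^\circ}G_{res}(\bm)=\sum_{\bm\in RF\cap\B(\lam+\rho)}C(\bm).
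\]
In particular, the left side vanishes if $RF$ is not $\lam$-relevant.
\end{Prop}

\begin{proof}
Let $m_1,\de,h$ be the invariants \eqref{eqn: invariants} of the family. A member is determined by the pair $(m_5,m_6)$, and satisfies
\[
s_1=\lam_2-\de-m_1,\qquad s_2=s_5-\de,\qquad m_4=s_5+m_6+2\kappa.
\]
The pairs that occur are those with $m_2,m_4,m_5,m_6,\kappa\geq0$ and $s_2,s_5,s_6\geq-1$. The condition $m_4\geq0$ follows from the others if $\kappa>0$ or $m_6>0$. Since $C$ vanishes when $m_6=0$, we may ignore that condition on both sides.

The factor $(1-t)g_1$ is constant on $RF$, and we omit it from both sides. The left side becomes $\sum_{\kappa>0}t^\kappa g_2g_5g_6$.

\smallskip\noindent
\textbf{Case 1: $\de<0$.} Fix $m_6$, and hence $m_2$, with $m_2\geq0$ and $s_6\geq-1$. If $s_5\geq-1$ then $s_2\geq0$, so $g_2=G(0,m_2)$ does not depend on $m_5$. Since $\kappa=(h-m_2)-m_5$, the sum over $m_5$ is, by \eqref{eqn: telescope},
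\[
t\,G(0,m_2)\,g_6\cdot\one(1\leq h-m_2\leq\lam_2+1).
\]
The condition says exactly that $RF$ has a member with this $m_6$, with $\kappa=0$ and with $m_5>0$. The value is the one that $C$ assigns to that member.

\smallskip\noindent
\textbf{Case 2: $\de\geq0$.} Fix $m_5\geq0$ with $s_2\geq-1$, and write
\[
g_2=G(s_2,1)+t\cdot\one(m_2=0).
\]
The first summand does not depend on $m_6$. Since $\kappa=(h-m_5)-m_6$, its contribution to the sum over $m_6$ is, by \eqref{eqn: telescope},
\[
t\,G(s_2,1)\,g_5\cdot\one(1\leq h-m_5\leq\lam_1+1).
\]
The condition says exactly that $RF$ has a member with this $m_5$, with $\kappa=0$ and with $m_6>0$. At that member $g_2=G(s_2,1)$, so we have accounted for the terms $g_2g_5$ in $C$.

The second summand occurs only when $\de=0$ and $m_6=0$. There $g_6=1$, $s_2=s_5$ and $\kappa=h-m_5$. Summing over $m_5$ by \eqref{eqn: telescope} gives $t^2\cdot\one(1\leq h\leq\lam_2+1)$. This condition says exactly that $RF$ has a member with $\kappa=0$, $m_2=m_6=1$ and $s_5\geq0$, namely the one with $m_5=h-1$. This accounts for the remaining term in $C$.
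\end{proof}

\section{The Tokuyama-type formulas}\label{Section: formulas}

\begin{proof}[Proof of Theorems \ref{Thm: main} and \ref{Thm: no error}]
The weight $k(\bm)$ is constant on each resonance family. Group the second sum in $Z$ by families. By Proposition \ref{Prop: family}, only the finitely many $\lam$-relevant families survive. Proposition \ref{Prop: total} thus becomes the polynomial identity
\begin{equation}\label{eqn: relevant}
\prod_{\al\in\Phi^+}(1-t\tau^\al)\,\tau^\lam\chi_\lam(\tau)
=\sum_{\bm\in\B(\lam+\rho)}G_1(\bm)\tau^{k(\bm)}
+\sum_{RF\ \lam\text{-relevant}}\ \sum_{\bm\in RF^\circ}G_{res}(\bm)\tau^{k(\bm)}.
\end{equation}
Apply Proposition \ref{Prop: family} to the families with $\de\neq0$ and use \eqref{eqn: compare}. This gives Theorem \ref{Thm: main}. Applying it to all the families gives Theorem \ref{Thm: no error}.
\end{proof}

Identity \eqref{eqn: relevant} is Leslie's other form of the formula \cite[Theorem 7.3]{Les}. The last assertion of Proposition \ref{Prop: family} is his cancellation theorem \cite[Theorem 7.1]{Les}, stated for $G_{res}$.

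\begin{Rem}
As an illustration, take $\lam=0$ and the weight $4\al_1+2\al_2$, whose coefficient in $\prod_{\al\in\Phi^+}(1-t\tau^\al)$ is $2t^2(1-t)$. Inside $\B(\rho)$, the data $(1,0,0,0,1,1)$ and $(0,1,0,1,0,1)$ contribute $t^2(1-t)$ and $-t(1-t)^2$, and the others contribute zero. The missing amount is $t(1-t)$. Theorem \ref{Thm: main} supplies it as $G_{res}(0,0,0,2,0,0)$, and Theorem \ref{Thm: no error} as $C(0,1,0,1,0,1)$.
\end{Rem}

\appendix
\section{The inequalities for $\B(\lam+\rho)$}\label{App: crystal}

The description \eqref{eqn: crystal} is the one used in \cite[Section 5]{Les}. We check it here against the general results of Berenstein and Zelevinsky. The trails involved are also enumerated in \cite{MM}.

Let $U^+$ be the positive part of the quantized enveloping algebra, with generators $E_1,E_2$. Let $\beta(\bm)$ be the canonical basis element with Lusztig datum $\bm$ for the word $(2,1,2,1,2,1)$. The crystal $\B(\lam+\rho)$ consists of the basis elements that do not kill the lowest weight vector of $V(\lam+\rho)$. These are the ones lying in neither $U^+E_1^{\lam_1+2}$ nor $U^+E_2^{\lam_2+2}$ \cite[Theorem 14.4.11]{Lus}.

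Let $\beta'$ be the image of $\beta(\bm)$ under the anti-automorphism fixing $E_1$ and $E_2$, and let $l_p$ be the largest $l$ with $\beta'\in E_p^lU^+$. Then $\bm\in\B(\lam+\rho)$ if and only if $l_p\leq\lam_p+1$ for $p=1,2$. By \cite[Proposition 3.3]{BZ}, the element $\beta'$ has Lusztig datum $(m_6,\dots,m_1)$ for the word $(1,2,1,2,1,2)$, and $l_1=m_6$. So the first condition is $s_6\geq-1$.

The coefficients of $\al_2$ in $\ga_1,\dots,\ga_6$ are $1,1,2,1,1,0$. For $\beta'$, \cite[Theorem 3.8]{BZ} therefore states that
\[
l_2=\max_\pi\ \bigl((1,1,2,1,1,0)-\pi\bigr)\cdot\bm.
\]
Here $\pi\in\zz_{\geq0}^6$ runs over the tuples for which $Y_1^{\pi_6}Y_2^{\pi_5}Y_1^{\pi_4}Y_2^{\pi_3}Y_1^{\pi_2}Y_2^{\pi_1}$ maps the lowest weight line onto the second highest weight line in the seven-dimensional module of the Langlands dual Lie algebra, whose raising generators are $Y_1,Y_2$.

The weights of that module form a chain with steps labelled $2,1,2,2,1,2$. The monomial must therefore spell the word $Y_1Y_2Y_2Y_1Y_2$, and $\pi$ is one of
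\begin{gather*}
(0,0,1,1,2,1),\quad(1,0,0,1,2,1),\quad(1,1,1,0,1,1),\\
(1,1,2,0,0,1),\quad(1,1,2,1,0,0),\quad(1,1,0,0,2,1).
\end{gather*}
The corresponding linear forms are $\lam_2-s$ for $s=s_1,s_2,s_3,s_4,s_5$ and $2s_3-s_4$. This proves \eqref{eqn: crystal}.

\end{document}
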